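\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Rigidity of the hyperbolic space]{Eigenfunctions, the Lane--Emden inequality, and rigidity of the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be complete with $Ric\geq-(n-1)$, and suppose that the bottom of the spectrum of its universal covering is $(n-1)^2/4$. X.~Wang proved that $M$ is hyperbolic if it is compact. We prove that in general $M$ is hyperbolic, or is a warped product, or carries a positive solution of $\Delta u+u^2\leq0$. In particular $M$ is hyperbolic if its volume growth is $O(r^4\log r)$. This growth condition is sharp in every dimension.
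\end{abstract}
\maketitle

\section{Introduction}

A lower bound for the Ricci curvature gives upper bounds for many invariants of a complete manifold, and equality often determines the metric. Consider the bottom of the $L^2$ spectrum
\[
\lambda_0(M)=\inf_{\phi\in C_c^\infty(M)}\frac{\int_M|\nabla\phi|^2}{\int_M\phi^2}.
\]
Cheng \cite{C} showed that $\lambda_0(M^n)\leq(n-1)^2/4$ if $Ric\geq-(n-1)$. Equality alone does not determine $M$, but it does restrict the ends of $M$, as Li and J.~Wang \cite{LW} found.

\begin{theorem}\label{LiWang}
(Li--Wang) Let $(M^n,g)$, $n\geq3$, be complete with $Ric\geq-(n-1)$ and $\lambda_0(M)=(n-1)^2/4$. If $M$ has an end of finite volume, then $M=\mathbb R\times\Sigma$ and $g=dt^2+e^{2t}g_\Sigma$, with $\Sigma$ compact and $Ric_\Sigma\geq0$.
\end{theorem}

Let $\widetilde M$ be the universal covering. Since $\lambda_0(M)\leq\lambda_0(\widetilde M)$, it is weaker to assume equality for $\widetilde M$. This is the setting of X.~Wang \cite{W}.

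\begin{theorem}\label{Wang}
(X.~Wang) Let $(M^n,g)$ be compact with $Ric\geq-(n-1)$. If $\lambda_0(\widetilde M)=(n-1)^2/4$, then $M$ is hyperbolic.
\end{theorem}

This theorem has been extended in several ways. Ledrappier and X.~Wang \cite{LeW} showed that it suffices for the volume entropy to equal $n-1$ (see also Liu \cite{Liu}), and Chen, Rong and Xu \cite{CRX} proved stability under a diameter bound. J.~Wang and Zhu \cite{WZ} replaced the Ricci bound by a scalar curvature bound, under topological hypotheses. These results are for compact $M$. Closest to the present paper is the work of Barthelm\'e, Marquis and Zimmer \cite{BMZ}, who treat manifolds of finite volume and bounded curvature whose fundamental group has critical exponent $n-1$.

How large can $M$ be before rigidity fails? A related question, raised in \cite{W}, asks for a general mechanism that forces a manifold with maximal $\lambda_0$ to split. We answer both by the following theorem, which has no hypothesis on volume, ends or sectional curvature.

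\begin{theorem}[Main Theorem]\label{main}
Let $(M^n,g)$, $n\geq2$, be complete with $Ric\geq-(n-1)$ and $\lambda_0(\widetilde M)=(n-1)^2/4$. Then at least one of the following holds:
\begin{enumerate}
\item $\widetilde M$ is isometric to $\mathbb H^n$;
\item $M=\mathbb R\times\Sigma$ and $g=dt^2+e^{2t}g_\Sigma$, with $\Sigma$ complete and $Ric_\Sigma\geq0$;
\item $M$ carries a positive $C^2$ solution of the Lane--Emden inequality
\begin{equation}\label{LE}
\Delta u+u^2\leq0.
\end{equation}
\end{enumerate}
\end{theorem}

On a compact manifold (2) and (3) are impossible, so this contains Theorem \ref{Wang}. Fix $o\in M$ and let $V(r)$ be the volume of $B(o,r)\subset M$.

\begin{corollary}\label{cor}
Let $M$ be as in the Main Theorem.
\begin{enumerate}
\item[(a)] If $\int_1^\infty r^3\,V(r)^{-1}dr=\infty$, for example if $V(r)=O(r^4\log r)$, then $M$ is hyperbolic.
\item[(b)] If $M$ has an end of finite volume, then $M$ is hyperbolic or is a warped product as in (2).
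\end{enumerate}
\end{corollary}

Part (a) covers all manifolds of finite volume, with no upper curvature bound, and many of infinite volume, including nonparabolic ones. The critical exponent $4$ does not depend on $n$, and the integral condition cannot be relaxed.

\begin{theorem}\label{sharp}
Let $n\geq2$. Let $f$ be smooth, increasing and concave on $[0,\infty)$, with $f(r)=r$ near $0$ and $\int_1^\infty\frac{dr}{rf(r)}<\infty$. Then there is a complete $(M^n,g)$ with $Ric>-(n-1)$ everywhere, $\lambda_0(\widetilde M)=(n-1)^2/4$, and $V(r)\asymp r^4f(r)$ for $r\geq1$.
\end{theorem}

Thus rigidity fails for $V(r)\asymp r^4(\log r)^{1+\varepsilon}$. Among metrics bi-Lipschitz to the hyperbolic one, it holds on every $\mathbb Z^4$-covering of a compact hyperbolic manifold and, by the proof of Theorem \ref{sharp}, fails on every $\mathbb Z^5$-covering. The exponent in (\ref{LE}) is also optimal: by Grigor'yan and Sun \cite{GS}, the examples with logarithmic $f$ carry no positive solution of $\Delta u+u^q\leq0$ for $1<q<2$. We do not claim that every hyperbolic manifold satisfying (3) can be deformed in this way.

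Compactness can be removed from the theorem of Ledrappier and Wang as well, if its hypothesis is expressed through the Poincar\'e series.

\begin{theorem}\label{div}
Let $(M^n,g)$ be complete with $Ric\geq-(n-1)$, and let $o\in\widetilde M$. If $\sum_{\gamma\in\pi_1(M)}e^{-(n-1)d(o,\gamma o)}=\infty$, then $M$ is hyperbolic.
\end{theorem}

The proof in \cite{W} integrates over $M$ by means of the Kaimanovich entropy. We work pointwise on $\widetilde M$ instead, and show that the defect $w$ in the sharp gradient estimate for a positive eigenfunction dominates the Green potential of $w^2$. Section 2 contains the gradient estimates and Section 3 the potential estimate. The Main Theorem and its corollary are proved in Section 4, and Theorems \ref{sharp} and \ref{div} in Sections 5 and 6.

\section{Eigenfunctions and the Green's function}

Put $m=n-1$. Manifolds are connected, and $(N^n,g)$ is complete with $Ric\geq-m$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. We use two standard facts (see \cite{Li,Y1}).
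\begin{itemize}
\item (Cheng--Yau) If $f>0$ and $\Delta f=-\lambda f$ on $B(x,1)$, with $0\leq\lambda\leq m^2/4$, then $|\nabla\log f|(x)\leq C$.
\item (Omori--Yau) If $Q\in C^2(N)$ is bounded above, there is a sequence of points along which $Q\to\sup Q$, $|\nabla Q|\to0$ and $\limsup\Delta Q\leq0$.
\end{itemize}

The first lemma is a form of the computation behind the sharp gradient estimate of \cite{LW}.

\begin{lemma}\label{bochner}
Let $b$ be smooth on an open set, and put $w=1-|\nabla b|^2$ and $E=D^2b-g+db\otimes db$. If $\Delta b=m-\alpha w$ for a constant $\alpha$, then $\operatorname{tr}E=-(\alpha+1)w$ and
\[
-\Delta w+2(\alpha-1)\langle\nabla b,\nabla w\rangle\geq2|E|^2-2w^2+2(m-2\alpha)w.
\]
\end{lemma}

\begin{proof}
The formula for the trace is immediate. Since $|g-db\otimes db|^2=m+w^2$ and $D^2b(\nabla b,\nabla b)=-\frac12\langle\nabla b,\nabla w\rangle$, expanding $|E|^2$ gives
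\[
|D^2b|^2=|E|^2+m-2\alpha w-w^2+\langle\nabla b,\nabla w\rangle.
\]
Insert this in the Bochner inequality $-\frac12\Delta w\geq|D^2b|^2-\alpha\langle\nabla b,\nabla w\rangle-m(1-w)$.
\end{proof}

\begin{definition}
A splitting function on $N$ is a smooth function $b$ with $|\nabla b|\equiv1$ and $\Delta b\equiv m$.
\end{definition}

For such a function Lemma \ref{bochner} gives $E=0$. As in \cite{LW}, the flow of $\nabla b$ then identifies $N$ with $(\mathbb R\times\Sigma,dt^2+e^{2t}g_\Sigma)$, where $t=b$, $\Sigma$ is complete and $Ric_\Sigma\geq0$. The first half of the next lemma is essentially contained in \cite[Section 3]{W}.

\begin{lemma}\label{unique}
Suppose that $N$ has a splitting function $b$ and is not isometric to $\mathbb H^n$. Then $b$ is unique up to an additive constant, and is invariant under all isometries.
\end{lemma}

\begin{proof}
Let $b'$ be a splitting function with $b'-b$ nonconstant. The functions $\psi=e^b$ and $\psi'=e^{b'}$ satisfy $D^2\psi=\psi g$ and $D^2\psi'=\psi'g$. Hence
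\[
F=\psi\psi'-\langle\nabla\psi,\nabla\psi'\rangle=\psi\psi'\left(1-\langle\nabla b,\nabla b'\rangle\right)
\]
is constant, and it is positive. On $\Sigma=\{t=0\}$ we have $D^2_\Sigma\psi'=(\psi'-\partial_t\psi')g_\Sigma=Fg_\Sigma$. A complete manifold carrying such a function is Euclidean \cite{T}. So $N=\mathbb H^n$, a contradiction.

It follows that any isometry $\gamma$ satisfies $b\circ\gamma=b+\tau$ with $\tau$ constant, and so induces a homothety of $\Sigma$ with ratio $e^{-\tau}$. If $\tau\neq0$, this map or its inverse is a contraction. Iterating it shows that $\Sigma$ is isometric to its tangent space at the fixed point, and again $N=\mathbb H^n$.
\end{proof}

For the rest of this section assume $\lambda_0(N)=m^2/4$. Let $\mathcal B$ be the set of smooth $b$ on $N$ such that $\Delta e^{-mb/2}=-\frac{m^2}4e^{-mb/2}$. Since $N$ is noncompact, $\mathcal B$ is not empty \cite{Su}. With $w=w_b=1-|\nabla b|^2$, the equation reads
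\begin{equation}\label{eqb}
\Delta b=m-\frac m2w.
\end{equation}

\begin{lemma}\label{defect}
For $b\in\mathcal B$ we have $0\leq w\leq1$ and
\begin{equation}\label{eqw}
-\Delta w+(m-2)\langle\nabla b,\nabla w\rangle\geq\frac{m^2}{2n}w^2.
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{bochner} with $\alpha=m/2$ and $|E|^2\geq(\operatorname{tr}E)^2/n=(1+\frac{m^2}{4n})w^2$. This gives (\ref{eqw}). By the Cheng--Yau estimate $w$ is bounded, and the Omori--Yau principle applied to $-w$ gives $(\inf w)^2\leq0$.
\end{proof}

For $\mu<m^2/4$ let $G_\mu$ be the minimal positive Green's function of $-\Delta-\mu$, and let $G=G_0$. Fix $x\in N$ and put
\[
B=B(x,1),\qquad\Omega=N\setminus B,\qquad a=\max_{\partial B}G(x,\cdot),\qquad G(x,\cdot)=ae^{-ms}.
\]
Then $\Delta s=m|\nabla s|^2$ away from $x$, and
\begin{equation}\label{local}
G(x,\cdot)\leq a\ \text{ on }\Omega,\qquad G(x,\cdot)\geq ca\ \text{ on }\overline B,\qquad\int_BG(x,y)\,dv(y)\leq C.
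\end{equation}
The first inequality holds by minimality. The other two follow by integrating in $t$ the following bounds for the heat kernel, in which $y\in\overline B$ and $|B|$ is the volume of $B$. By Li--Yau \cite{LY}, $p_t(x,y)\geq c/|B|$ for $1\leq t\leq2$, and $p_t(x,y)\leq C/|B|$ for $t\leq1$ and $y\in\partial B$. For $t\geq1$,
\[
p_t(x,y)\leq e^{-\lambda_0(t-1)}\sqrt{p_1(x,x)p_1(y,y)}\leq Ce^{-\lambda_0t}/|B|.
\]
Finally $\int_Bp_t(x,y)\,dv(y)\leq1$ for all $t$.

The next estimate is in the spirit of Colding \cite{Co} and Munteanu \cite{Mu}.

\begin{lemma}\label{green}
There is $K=K(n)$ such that $|\nabla s|^2\leq1+Ke^{-2s}$ on $\Omega$. Moreover $e^{-m\theta s}\in L^2(\Omega)$ for every $\theta>1/2$.
\end{lemma}

\begin{proof}
Let $L=\Delta-2(m-1)\langle\nabla s,\nabla\,\cdot\,\rangle$ and $q=|\nabla s|^2-1$. Lemma \ref{bochner} with $\alpha=m$ and $|E|^2\geq nq^2$ gives $Lq\geq2m|\nabla s|^2q$. Also $Le^{-2s}=2m|\nabla s|^2e^{-2s}$. So $Q=q-Ke^{-2s}$ satisfies
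\[
LQ\geq2m|\nabla s|^2Q.
\]
We have $|\nabla s|\leq C$ on $\Omega$, and $s\leq C$ on $\partial B$ by (\ref{local}). Choose $K$ so that $Q<0$ on $\partial B$, and extend $Q$ from $\Omega$ to a smooth function that is negative on $B$. Since $|\nabla s|>1$ wherever $Q>0$, the Omori--Yau principle rules out $\sup Q>0$.

Let $G_j$ be the Dirichlet Green's functions with pole $x$ of an exhaustion by smooth domains, extended by zero. The flux of $G_j$ through each regular level set is $1$. By the coarea formula $\psi_j=\min(G_j,a)^\theta$ satisfies
\[
\lambda_0\int\psi_j^2\leq\int|\nabla\psi_j|^2=\theta^2\int_0^at^{2\theta-2}dt<\infty.
\]
Now let $j\to\infty$.
\end{proof}

\section{The Lane--Emden inequality}

We keep the assumption $\lambda_0(N)=m^2/4$ and the notation above. The inequality (\ref{eqw}) resembles (\ref{LE}), but its drift term depends on $b$. The main step is to remove this term.

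\begin{proposition}\label{key}
Let $n\geq3$. For every $b\in\mathcal B$ and $x\in N$,
\[
w_b(x)\geq c\int_NG(x,y)w_b(y)^2dv(y).
\]
\end{proposition}

\begin{proof}
We may assume $b(x)=0$. Put $\kappa=\frac m2-1\geq0$ and $\mu=\kappa(m-\kappa)=\frac{m^2}4-1\geq0$.

\textbf{Step 1:} By (\ref{eqb}), $-\Delta e^{-\kappa b}=(\mu-\kappa w)e^{-\kappa b}$. Together with (\ref{eqw}) this gives
\[
(-\Delta-\mu)\left(e^{-\kappa b}w\right)\geq\Big(\frac{m^2}{2n}-\kappa\Big)e^{-\kappa b}w^2=\frac{n+1}{2n}e^{-\kappa b}w^2.
\]
Since $w\geq0$ and $\mu<\lambda_0$, the maximum principle on an exhaustion yields
\[
w(x)\geq\frac12\int_NG_\mu(x,y)e^{-\kappa b(y)}w(y)^2dv(y).
\]
It remains to prove
\begin{equation}\label{kernel}
G_\mu(x,y)e^{-\kappa b(y)}\geq c\,G(x,y).
\end{equation}
On $B$ this is clear, because $G_\mu\geq G$ and $|b|\leq1$.

\textbf{Step 2:} We claim that $b\leq s+1$ on $\Omega$. Indeed $\Delta e^{-mb}=-\frac{m^2}2we^{-mb}\leq0$, and on $\partial B$ we have $e^{-ms}\leq1\leq e^{m}e^{-mb}$. By the minimality of $G$, $e^{-ms}\leq e^me^{-mb}$ on all of $\Omega$.

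\textbf{Step 3:} We claim that $G_\mu(x,\cdot)\geq ca\,e^{-(m-\kappa)s}$ on $\Omega$. Let
\[
\eta=\tfrac14\mu Ke^{-2s},\qquad h=\exp\left(-(m-\kappa)s+\eta/2\right).
\]
Since $s\geq0$ on $\Omega$, we have $e^{-(m-\kappa)s}\leq h\leq Ce^{-(m-\kappa)s}$ there. In particular $h\in L^2(\Omega)$ by Lemma \ref{green}, as $m-\kappa>m/2$. From $\Delta s=m|\nabla s|^2$ we get $\Delta h=(-\mu+4\eta+\eta^2)|\nabla s|^2h$. Thus
\[
\Delta h+\mu h\geq\mu\left(Ke^{-2s}|\nabla s|^2-|\nabla s|^2+1\right)h\geq0.
\]
The last inequality is obvious where $|\nabla s|\leq1$, and follows from Lemma \ref{green} elsewhere.

By (\ref{local}) there is $C_1=C_1(n)$ with $h<C_1G_\mu(x,\cdot)/a$ on $\partial B$. Let $\phi=(h-C_1G_\mu(x,\cdot)/a)_+$ on $\Omega$ and $\phi=0$ on $B$. Then $\phi\in L^2(N)$ and $\Delta\phi+\mu\phi\geq0$ weakly. For any cut-off function $\chi$,
\[
(\mu+1)\int\chi^2\phi^2\leq\int|\nabla(\chi\phi)|^2\leq\mu\int\chi^2\phi^2+\int\phi^2|\nabla\chi|^2.
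\]
Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$ gives $\phi=0$, which proves the claim.

Since $\kappa\geq0$, Steps 2 and 3 give (\ref{kernel}) on $\Omega$.
\end{proof}

For surfaces $\kappa$ is negative, and we use the conformal structure instead.

\begin{proposition}\label{surface}
Let $n=2$ and $N=\widetilde M$, and suppose that $N$ is not isometric to $\mathbb H^2$. Then there is a smooth positive function $\omega$ on $N$, invariant under deck transformations, and a constant $C=C(M)$ such that for all $x\in N$
\[
\int_NG(x,y)\omega(y)^2dv(y)\leq C\omega(x).
\]
\end{proposition}

\begin{proof}
Since $N$ has a Green's function, it is conformally a disc. Write $g=(1+P)g_0$, where $g_0$ is the Poincar\'e metric of curvature $-1$. Both $g_0$ and $P$ descend to $M$. By Yau's Schwarz lemma \cite{Y2} we have $P\geq0$, and by assumption $P\not\equiv0$. Choose $\varepsilon>0$ and a nonzero $\sigma\in C_c^\infty(M)$, supported in $\{P>2\varepsilon\}$, with $0\leq\sigma\leq\varepsilon$. Lift $\sigma$ to $N$ and put
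\[
\omega(x)=\int_NG(x,y)\sigma(y)\,dv_0(y).
\]
In this proof constants may depend on $M$ and $\sigma$, but not on $x$.

Given $x$, identify $N$ with the unit disc so that $x=0$. Let $r=|z|$ and $\xi=1-r^2$, and let $dA$, $\nabla_e$, $\Delta_e$ be Euclidean. Then $dv_0=4\xi^{-2}dA$, and $G=G(x,\cdot)=\frac1{2\pi}\log\frac1r$ satisfies $G\geq c\xi$ everywhere and $G\leq C\xi$ for $r\geq1/2$.

\textbf{Step 1:} The Dirichlet integral is conformally invariant. So $\lambda_0(N)=1/4$, applied to $\xi^{1/2}\chi$, gives
\begin{equation}\label{hardy}
\int P\xi\chi^2dv_0\leq4\int\left(\xi|\nabla_e\chi|^2+\chi^2\right)dA
\end{equation}
for compactly supported $\chi$. A logarithmic cut-off extends this to all $\chi$ smooth on the closed disc. Taking $\chi=1$ shows that $\omega$ is bounded and, since $x$ is arbitrary, that the integrals $\int P\,dv_0$ over $g_0$-balls of radius $1$ are uniformly bounded. On $M$ the function $\omega$ is positive, continuous, and harmonic off a compact set. By Harnack's inequality
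\begin{equation}\label{harnack}
\omega\leq C\omega(x)\quad\text{on }\{r\leq1/2\},
\end{equation}
and this set contains the $g_0$-ball of radius $1$ about $x$.

\textbf{Step 2:} We show that $\int_{r\geq1/2}G\omega^2dv\leq C\omega(x)$. Let $q\in C_c^\infty(N)$, and solve $\Delta_eh=-4q/\xi$ with $h=0$ on the unit circle. Thus $h$ is the Green potential of $\xi q\,dv_0$, and $\chi=h/\xi$ is smooth on the closed disc. Since $\Delta_eh=\xi\Delta_e\chi-4r\chi_r-4\chi$, integration by parts gives
\begin{align*}
-\int\xi r\chi_r\,\Delta_eh\,dA&=\int\left(2\xi r^2|\nabla_e\chi|^2+4(r^2-\xi)\chi^2\right)dA,\\
-\int\xi\chi\,\Delta_eh\,dA&=\int\left(\xi^2|\nabla_e\chi|^2+4\xi\chi^2\right)dA.
\end{align*}
The first line plus twice the second has right side $\int(2\xi|\nabla_e\chi|^2+4\chi^2)dA$. By Cauchy--Schwarz,
\[
\int\left(\xi|\nabla_e\chi|^2+\chi^2\right)dA\leq C\int\xi(\Delta_eh)^2dA=4C\int\xi q^2dv_0.
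\]
Using the symmetry of $G$, the bound $\sigma\leq P$ and (\ref{hardy}), we obtain
\[
\Big(\int\omega q\xi\,dv_0\Big)^2=\Big(\int\sigma\xi\chi\,dv_0\Big)^2\leq\int\sigma\xi\,dv_0\int P\xi\chi^2dv_0\leq C\omega(x)\int\xi q^2dv_0.
\]
As $q$ is arbitrary, $\int\xi\omega^2dv_0\leq C\omega(x)$. The function $\xi\omega^2$ varies by a bounded factor on each $g_0$-ball of radius $1$, so Step 1 also gives $\int\xi\omega^2P\,dv_0\leq C\omega(x)$. The claim follows.

\textbf{Step 3:} Put $\ell(x)=\int_{r\leq1/2}G\,dv$. By (\ref{harnack}) it remains to show that $\ell(x)\omega(x)\leq C$. Let $t=\log G$ and $T=\log a$, so that $s=T-t$, and let
\[
dv_*=|\nabla s|^2dv=\frac{dA}{r^2\log^2r}.
\]
Then $\int F(t)G\,dv_*=\int_{\mathbb R}F(t)\,dt$ for $F\geq0$. For a compactly supported Lipschitz function $\chi(t)$, the test function $G^{1/2}\chi(t)$ gives
\begin{equation}\label{radial}
\int G\chi^2(dv-dv_*)\leq4\int_{\mathbb R}\chi'(t)^2dt.
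\end{equation}
Take $\chi=1$ on the range of $t$ in $\{r\leq1/2\}\cap\{t\leq T\}$. Since $\{t>T\}\subset B$, (\ref{local}) and (\ref{radial}) give $\ell(x)\leq C(1+\max(T,0))$. As $\omega$ is bounded, we may assume that $T$ is large.

Then $\{t\leq T/2\}\subset\Omega$ by (\ref{local}), and on this set $dv-dv_*\geq-Ke^{2t-2T}dv_*$ by Lemma \ref{green}. In (\ref{radial}) take $\chi=1$ on $[-j,0]$, decreasing linearly to $0$ at $-2j$ and at $T/2$. Letting $j\to\infty$ we get
\[
\int_{t\leq0}G\,(dv-dv_*)_+\leq\frac8T+Ke^{-T}\leq\frac CT.
\]
Choose $r_0<1$, depending only on $\varepsilon$, so that $t\leq0$ and $dv_*\leq(1+\varepsilon)dv_0$ for $r\geq r_0$. There $\sigma\,dv_0\leq(dv-dv_*)_+$. If $\sigma$ vanishes on $\{r<r_0\}$, it follows that $\omega(x)\leq C/T$, as required. Otherwise $x$ projects into a fixed compact subset of $M$, on which $\ell$ is bounded.
\end{proof}

We now turn to obstructions to (\ref{LE}). The case $V(r)=O(r^4\log r)$ of the next lemma is due to Grigor'yan and Sun \cite{GS}. For integral criteria see Grigor'yan, Sun and Verbitsky \cite{GSV} and Qin and Sun \cite{QS}. We claim no novelty for the lemma, but include a short proof.

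\begin{lemma}\label{volume}
If a complete manifold $M$ carries a positive solution $u$ of (\ref{LE}), then $\int_1^\infty r^3V(r)^{-1}dr<\infty$.
\end{lemma}

\begin{proof}
Clearly $M$ is noncompact. Fix $\sigma\in C_c^\infty(B(o,1))$ with $0\leq\sigma\leq u^2$ and $S=\int\sigma>0$. On a smooth bounded domain containing $B(o,2^k)$, solve $-\Delta h=\sigma$ with zero boundary values. Then $z=h/u$ lies in $[0,1]$, and
\[
\int h^2=\int u^2z^2\leq\int\langle\nabla u,\nabla z^2\rangle=2\int\langle\nabla h-u\nabla z,\nabla z\rangle\leq2\int\sigma z\leq2S.
\]
For $\tau>0$, testing the equation with $\min(h,\tau)$ and with $(1/\tau-1/h)_+$ gives
\[
\int_{h<\tau}|\nabla h|^2\leq\tau S,\qquad\int_{h>\tau}\frac{|\nabla h|^2}{h^2}\leq\frac S\tau.
\]
Let $R\in\{1,2,4,\dots,2^{k-1}\}$ and $A=B(o,2R)\setminus B(o,R)$. Testing with a linear cut-off of the distance across $A$ gives
\[
SR\leq\int_A|\nabla h|\leq\left(\tau SV(2R)\right)^{1/2}+\Big(\frac S\tau\int_Ah^2\Big)^{1/2}.
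\]
With $\tau=SR^2/(4V(2R))$ we get $\int_Ah^2\geq S^2R^4/(16V(2R))$. Hence $\sum_RR^4/V(2R)\leq32/S$ for every $k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{end}
A complete manifold with $Ric\geq-m$ and an end $\mathcal E$ of finite volume carries no positive solution $u$ of (\ref{LE}).
\end{lemma}

\begin{proof}
Let $\delta=\min_{\partial\mathcal E}u>0$. The function equal to $(\delta-u)_+$ on $\mathcal E$ and to $0$ elsewhere is subharmonic and in $L^2$. By the usual cut-off argument it is constant, hence zero. So $-\Delta u\geq\delta^2$ on $\mathcal E$.

Suppose $B(x,R)\subset\mathcal E$, and let $\rho=(1+d(x,\cdot)^2)^{1/2}$. By Laplacian comparison $\Delta\rho\leq C$ weakly, so $u+\delta^2\rho/C$ is superharmonic on $B(x,R)$. Thus $u(x)\geq\delta^2(R-1)/C$, and $u\to\infty$ along $\mathcal E$. On the other hand $-\Delta u/u\geq u$, so $\inf_{B(x,1)}u$ is at most the first Dirichlet eigenvalue of $B(x,1)$. This eigenvalue is at most $C$ by \cite{C}, a contradiction.
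\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\widetilde M$, and suppose that (1) and (2) fail. We first find a positive, locally Lipschitz function $\omega$ on $N$, invariant under deck transformations, such that
\begin{equation}\label{pot}
U(x):=\int_NG(x,y)\omega(y)^2dv(y)\leq C_0\,\omega(x)
\end{equation}
for some constant $C_0$. For $n=2$ this is Proposition \ref{surface}.

For $n\geq3$ put $\omega=\inf_{b\in\mathcal B}w_b$. This function is invariant under all isometries, and Proposition \ref{key} gives (\ref{pot}). By the bound $|\nabla b|\leq1$ and elliptic estimates, the elements of $\mathcal B$ vanishing at a given point form a compact set in $C^2_{loc}$. Hence $\omega$ is locally Lipschitz and the infimum is attained at each point.

If $\omega(x)=0$, then $w_b(x)=0$ for some $b\in\mathcal B$, and $w_b\equiv0$ by Proposition \ref{key}. By (\ref{eqb}), $b$ is a splitting function. By Lemma \ref{unique} it descends to a splitting function on $M$, so (2) holds. This was excluded, so $\omega>0$.

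Now $U$ is positive and descends to $M$. It is $C^2$ by Schauder theory, and $-\Delta U=\omega^2\geq U^2/C_0^2$. Thus $u=U/C_0^2$ solves (\ref{LE}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), alternative (3) is excluded by Lemma \ref{volume}, and (2) is excluded because such a warped product has $V(r)\geq\delta e^{mr}$ for some $\delta>0$ and all large $r$. In (b), alternative (3) is excluded by Lemma \ref{end}.
\end{proof}

\begin{remark}
For $n\geq3$ simple connectivity was not used, so $\widetilde M$ may be replaced by any normal covering. For the trivial covering, Corollary \ref{cor}(b) becomes Theorem \ref{LiWang}.
\end{remark}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here constants may depend on $f$ and on the choices made.

\textbf{Step 1:} We construct a hyperbolic manifold with the required growth. Let $Z$ be the product of $\mathbb R^3$ with the surface $(\mathbb R^2,dr^2+f(r)^2d\theta^2)$. It has nonnegative curvature, so it satisfies volume doubling and the scale invariant Poincar\'e inequality. Since $f$ is increasing and concave, the volumes $V(x,r)$ of its balls satisfy, for $1\leq r\leq t$,
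\begin{equation}\label{vol}
V(o,r)\leq Cr^4f(r),\qquad V(x,r)\geq cr^4f(r),\qquad V(x,t)\geq c(t/r)^3V(x,r).
\end{equation}

A net in $Z$ gives a connected graph of bounded degree that is roughly isometric to $Z$. Color its edges with $k$ colors so that adjacent edges have different colors. Each color defines an involution of the vertex set, so the free group $F_k$ acts transitively on the vertices. By Lubotzky \cite{Lu}, there is a compact hyperbolic $n$-manifold whose fundamental group maps onto $F_k$. Let $(M,g_0)$ be its covering corresponding to the stabilizer of a vertex. Then $M$ has bounded geometry and is roughly isometric to the graph, hence to $Z$.

For manifolds with Ricci curvature bounded below and unit balls of comparable volume, rough isometries preserve volume doubling, the Poincar\'e inequality and the order of volume growth \cite{CS}. So $M$ has both properties and satisfies (\ref{vol}). The resulting two-sided Gaussian bounds for the heat kernel \cite{SC} show that the Green's function of $(M,g_0)$ satisfies
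\[
G(x,y)\asymp\int_{d(x,y)}^\infty\frac{t\,dt}{V(x,t)}.
\]
Write $d=d(x,y)$. By (\ref{vol}), $G(x,y)\leq Cd^{-2}/f(d)$ for $d\geq1$, and the reverse inequality holds, with another constant, when $x=o$. Also $\int_{B(x,R)}G(x,y)\,dv_0(y)\leq CR^2$ for $R\geq1$.

\textbf{Step 2:} We solve (\ref{LE}) on $(M,g_0)$. By mollifying, choose a smooth $\rho\geq0$ with $\rho-d(o,\cdot)$, $\nabla\rho$ and $D^2\rho$ bounded. Put
\[
\omega=\frac1{(1+\rho)^2f(1+\rho)},\qquad U(x)=\int_MG(x,y)\omega(y)^2dv_0(y).
\]
Then $\int\omega^2\leq C\sum_{j\geq0}1/f(2^j)<\infty$. For $R=d(o,x)\geq2$, splitting the integral at $d(x,y)=R/2$ gives
\[
U(x)\leq C\omega(x)\int\omega^2+CR^2\omega(x)^2\leq C\omega(x).
\]
Also $U\geq c\min(G(o,\cdot),1)\geq c\omega$ by the minimality of $G$. So $U\asymp\omega$, and a small multiple $u$ of $U$ solves (\ref{LE}). Interior estimates for $-\Delta U=\omega^2$ give $|\nabla u|\leq Cu$.

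\textbf{Step 3:} Lift $u$ to $\mathbb H^n$. Let $\xi=y^m$ in the upper half space model, so that $\Delta\xi=0$ and $|\nabla\log\xi|=m$. For $\tau>0$ put $Y=\tau(u\nabla\log\xi-\nabla u)$. Then $|Y|\leq C\tau u$ and $\operatorname{div}(\xi Y)=-\tau\xi\Delta u\geq\tau\xi u^2$. Let $\phi=\xi^{1/2}\chi$ have compact support. Expanding $\int\xi|\nabla\chi+\chi Y|^2\geq0$ gives, for a fixed small $\tau$,
\begin{equation}\label{gain}
\int|\nabla\phi|^2-\frac{m^2}4\int\phi^2=\int\xi|\nabla\chi|^2\geq\int\left(\operatorname{div}(\xi Y)-\xi|Y|^2\right)\chi^2\geq c\int u^2\phi^2.
\end{equation}

\textbf{Step 4:} Let $\zeta=e^{-\eta\rho}$, with $\eta>0$ so small that $|\nabla\zeta|\leq\zeta$ and $-\frac12\zeta g_0\leq D^2\zeta\leq\frac12\zeta g_0$. Since $u$ is bounded below by a negative power of $1+\rho$, we have $\zeta\leq Cu^2$. Put $g=e^{2\varepsilon\zeta}g_0$. This metric is bi-Lipschitz to $g_0$, so it is complete and $V(r)\asymp r^4f(r)$. For small $\varepsilon>0$,
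\begin{align*}
Ric_g+mg&=m(e^{2\varepsilon\zeta}-1)g_0-(n-2)\left(\varepsilon D^2\zeta-\varepsilon^2d\zeta\otimes d\zeta\right)\\
&\quad-\left(\varepsilon\Delta\zeta+(n-2)\varepsilon^2|\nabla\zeta|^2\right)g_0\\
&\geq\varepsilon\zeta(m-n\varepsilon)g_0>0.
\end{align*}
For small $\varepsilon$ we also have $\frac{m^2}4e^{n\varepsilon\zeta}\leq\frac{m^2}4+cu^2$. So on the universal covering (\ref{gain}) gives
\[
\int|\nabla\phi|_g^2dv_g\geq\int|\nabla\phi|^2dv_0\geq\frac{m^2}4\int e^{n\varepsilon\zeta}\phi^2dv_0=\frac{m^2}4\int\phi^2dv_g.
\]
Hence $\lambda_0(\widetilde M,g)\geq m^2/4$, and equality holds by Cheng's theorem.
\end{proof}

When $f(r)=r$ we have $Z=\mathbb R^5$, and $(M,g_0)$ can be any $\mathbb Z^5$-covering of a compact hyperbolic manifold.

\section{The Poincar\'e series}

Suppose $M$ is compact with volume entropy $m$. The number of points of an orbit in $B(o,r)\subset\widetilde M$ is submultiplicative in $r$ up to a constant, so it is at least a constant times $e^{mr}$. The series in Theorem \ref{div} therefore diverges, and that theorem contains the rigidity theorem of \cite{LeW}. The use of a Patterson--Sullivan measure on Busemann functions below comes from \cite{LeW}.

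\begin{proof}[Proof of Theorem \ref{div}]
Let $N=\widetilde M$, $r=d(o,\cdot)$ and $m<\tau\leq m+1$. By volume comparison $e^{-\tau r}$ and its gradient are integrable. By Laplacian comparison
\[
\Delta e^{-\tau r}\geq-\tau m(\coth r-1)e^{-mr}
\]
weakly, and the integral of the right side is at least $-C$. A cut-off argument shows that the measure $\Delta e^{-\tau r}$ has total mass zero, so its total variation is at most $2C$. Hence the Laplacian of
\[
P_\tau=\sum_{\gamma\in\pi_1(M)}e^{-\tau d(\cdot,\gamma o)}
\]
has bounded total variation on each compact set, uniformly in $\tau$. By hypothesis $P_\tau(o)\to\infty$ as $\tau\to m$.

Write $P_\tau/P_\tau(o)=\int e^{-\tau b}d\nu_\tau(b)$, where $\nu_\tau$ is a probability measure carried by the functions $d(\cdot,\gamma o)-d(o,\gamma o)$. These lie in the compact space of $1$-Lipschitz functions vanishing at $o$. Let $\nu$ be a weak limit of $\nu_\tau$ as $\tau\to m$. Then $U=\int e^{-mb}d\nu(b)$ is positive, invariant and harmonic.

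Each $b$ in the support of $\nu$ is a limit of the above functions with $\gamma o\to\infty$. So $|\nabla b|=1$ wherever $b$ is differentiable, and $\Delta e^{-mb}\geq0$ weakly by Laplacian comparison. Since $U$ is harmonic, $e^{-mb}$ is harmonic for $\nu$-almost every $b$. Each such $b$ is a splitting function.

By the heat kernel comparison of Cheeger and Yau (see \cite{Li}), a Green's function on $N$ is at least $ce^{-md(x,y)}$. A positive Green's function on $M$ would therefore dominate a multiple of the divergent series. So $M$ has none, and the positive harmonic function $U$ is constant. Thus $\nu$ is not a point mass, and $N$ has two distinct splitting functions vanishing at $o$. By Lemma \ref{unique}, $N$ is isometric to $\mathbb H^n$.
\end{proof}

\end{document}
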